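# Einstein solvmanifolds not based on nilsolitons: short proofs without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conti, Rossi and Segnan Dalmasso constructed indefinite Einstein solvmanifolds that are standard but not of pseudo-Iwasawa type. We derive their construction theorem from the textbook Ricci formula and one commutator identity. We replace their case-by-case curvature comparison with a fixed point argument that works in every dimension. We also prove their classification for nilradicals of dimension at most five by hand.

## 1. Known results and what is new

Metrics may have any signature. A *solvmanifold* is a connected solvable Lie group with a left-invariant metric. We write $T^*$ for the metric adjoint of $T$ and put $T^s=\frac12(T+T^*)$.

A *standard decomposition* of a metric Lie algebra is an orthogonal splitting $\mathfrak n\rtimes\mathfrak a$ into a nilpotent ideal and an abelian subalgebra. It is *pseudo-Iwasawa* if $\operatorname{ad}x$ is self-adjoint for all $x\in\mathfrak a$.

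Riemannian Einstein solvmanifolds are pseudo-Iwasawa up to isometry, by Heber [10] and Lauret [11]. Conti and Rossi [5] related indefinite pseudo-Iwasawa Einstein metrics to nilsolitons. Conti, Rossi and Segnan Dalmasso found Sasaki–Einstein examples outside this class [6], and later an obstruction coming from Killing spinors [8]. In [7] they gave a general construction, which is our subject. We use the numbering of the arXiv version of [7].

### The construction

A basis $e_1,\dots,e_n$ of a nilpotent Lie algebra $\mathfrak g$ is *nice* [12, 13] if each matrix $\operatorname{ad}e_i$ has at most one nonzero entry in each row and column. Fix an orthonormal nice basis, with $\langle e_i,e_i\rangle=\epsilon_i=\pm1$. We write $I=(ij\to k)$ for a nonzero bracket $[e_i,e_j]=c_Ie_k$ with $i<j$.

Let $\mathcal A$ be a nonempty set of disjoint ordered pairs of distinct indices. Let $D=\Lambda+N$ be a derivation with $t=\operatorname{tr}D\ne0$. Here $\Lambda=\operatorname{diag}\lambda$ with $\lambda\in\mathbb R^n$, while $Ne_i=a_pe_j\neq0$ for $p=(i,j)\in\mathcal A$, and $N$ kills the other basis vectors.

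Let $\delta_1,\dots,\delta_n$ be the standard basis of Euclidean $\mathbb R^n$, and let $\mathbf 1=\sum\delta_i$. For $I=(ij\to k)$ and $p=(i,j)$, put
$$
\begin{aligned}
\alpha_I&=\delta_k-\delta_i-\delta_j,& y_I&=\epsilon_i\epsilon_j\epsilon_k\,c_I^2/(2t),\\
\beta_p&=\mathbf 1+\delta_j-\delta_i,& A_p&=\epsilon_i\epsilon_j\,a_p^2/(2t).
\end{aligned}\tag{1}
$$
These data form a *nondiagonal solution* if the following hold.

* **(C1)** For $(i,j)\in\mathcal A$, no bracket $[e_i,e_k]$ is a nonzero multiple of $e_j$.
* **(C2)** $\lambda\cdot\alpha_I=\lambda\cdot\beta_p=0$ for all $I$ and $p$.
* **(C3)** $\lambda=\mathbf 1+\sum_I y_I\alpha_I+\sum_pA_p\beta_p$.

These are exactly the hypotheses of [7, Theorem 2.7]. In the notation used there, the $\alpha_I$ are the rows of $M_\Delta$ and $X=2ty$. Formula (1) combines the conditions on absolute values and signs. Disjointness and (C1) are (N1)–(N3). Condition (C2) is (N5) together with $\lambda\in\ker M_\Delta$, and (C3) is the linear equation for $X$. Their condition (N4) is redundant, since it is the scalar product of (C3) with a vector of $\ker M_\Delta$.

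The main theorem of [7] is the following.

**Theorem 1.** *Every nondiagonal solution satisfies*
$$
\operatorname{Ric}_{\mathfrak g}+\tfrac12[D,D^*]-tD^s=-\operatorname{tr}\big((D^s)^2\big)\operatorname{Id},\qquad 
\operatorname{tr}(\operatorname{ad}x\circ D^*)=0\quad(x\in\mathfrak g).\tag{2}
$$
*Give $\mathfrak s=\mathfrak g\rtimes_D\mathbb Re_0$ the metric with $e_0\perp\mathfrak g$ and $\langle e_0,e_0\rangle=1$. Then $\mathfrak s$ is standard and Einstein, with constant $-t(1+\sum A_p)$, and it has no pseudo-Iwasawa decomposition.*

Different metric Lie algebras can define isometric manifolds, so the novelty of these metrics is a separate question. It is treated in [7, Proposition 3.4] for $n=3,4$, and only against extensions of nilsolitons with an orthonormal nice basis. That proof classifies those nilsolitons and compares fourteen curvature operators. The authors note that they have no general criterion. We give one.

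**Theorem 2.** *Suppose that a nondiagonal solution satisfies*

$(*)$ *every index $k$ occurring in $\mathcal A$ has $\lambda_k\ne0$ or $e_k\in[\mathfrak g,\mathfrak g]$.*

*Then its solvmanifold is not locally isometric, even after rescaling, to any pseudo-Iwasawa solvmanifold.*

Two solutions are *equivalent* if they differ by a signed permutation of the basis. In [7, Theorem 3.2] the solutions with $n\le5$ are classified by computer.

**Theorem 3.** *Up to equivalence, the solutions with $n\le5$ are those listed in Section 4. For $3\le n\le5$ they are exactly those of [7, Tables 1 and 2], and all satisfy $(*)$. The only others have $\mathfrak g=\mathbb R^2$ and $\lambda=(1,0)$.*

The case $n=2$ is absent from the tables of [7]. It shows that $(*)$ cannot be dropped. Indeed, a three-dimensional Einstein metric has constant curvature, so this example is locally isometric to the pseudo-Iwasawa extension of $\mathbb R^{1,1}$ by $\frac12\operatorname{Id}$.

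### Comparison and scope

The only earlier proofs I know are those of [7].

* There, Theorem 1 rests on an entrywise computation (Lemma 2.1) and three quoted results: a splitting theorem for derivations [13], a Ricci formula for nice bases [4], and an extension theorem [6]. Our proof quotes only formula (3) below. The splitting theorem is not needed, and the entrywise computation is replaced by $[\Lambda,N]=-tN$.
* Theorem 2 is new. With Theorem 3 it contains [7, Proposition 3.4]. It needs no curvature tensor and no classification of nilsolitons.
* Theorem 3 is reduced to linear equations that can be checked by hand.

I do not reprove the completeness of the machine-generated lists for $6\le n\le9$ in [7, Theorem 3.3]. Theorem 1 applies to all their entries.

## 2. Proof of Theorem 1

On any metric Lie algebra, define $H$ by $\langle H,z\rangle=\operatorname{tr}\operatorname{ad}z$. In an orthonormal basis,
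$$
\begin{aligned}
\operatorname{ric}(z,z)={}&\tfrac12\sum_{k<l}\epsilon_k\epsilon_l\langle[e_k,e_l],z\rangle^2-\tfrac12\sum_{k,l}\epsilon_k\epsilon_l\langle[z,e_k],e_l\rangle^2\\
&-\tfrac12\operatorname{tr}\big((\operatorname{ad}z)^2\big)-\langle[H,z],z\rangle .
\end{aligned}\tag{3}
$$
See [1, 7.38], and [3, Lemma 1.1] for arbitrary signature. Recall that a nilpotent ideal is orthogonal to $H$ and lies in the kernel of the Killing form.

**The first equation in (2).** On $\mathfrak g$ the last two terms of (3) vanish. By niceness, each linear form squared in (3) is a multiple of a single coordinate of $z$. The bracket $I=(ij\to k)$ contributes $ty_I(\epsilon_kz_k^2-\epsilon_iz_i^2-\epsilon_jz_j^2)$. Hence
$$\operatorname{Ric}_{\mathfrak g}=t\operatorname{diag}\Big(\sum y_I\alpha_I\Big).$$

The conditions $\lambda\cdot\beta_p=0$ say that $[\Lambda,N]=-tN$. Taking adjoints gives $[\Lambda,N^*]=tN^*$. Therefore
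$$\tfrac12[D,D^*]-tD^s=\tfrac12[N,N^*]-t\Lambda.\tag{4}$$
The right side is diagonal, because
$$NN^*=2t\operatorname{diag}\Big(\sum_{p=(i,j)} A_p\delta_j\Big),\qquad N^*N=2t\operatorname{diag}\Big(\sum_{p=(i,j)} A_p\delta_i\Big).$$
Pairing (C3) with $\lambda$ gives $\lambda\cdot\lambda=t$, so
$$\operatorname{tr}\big((D^s)^2\big)=\lambda\cdot\lambda+\tfrac12\operatorname{tr}(NN^*)=t\Big(1+\sum A_p\Big).$$
The two sides of the first equation in (2) thus differ by
$$t\operatorname{diag}\Big(\sum y_I\alpha_I+\sum A_p\beta_p+\mathbf 1-\lambda\Big),$$
which is zero by (C3).

**The second equation in (2).** The matrix $\operatorname{ad}e_k$ has zero diagonal, by niceness and nilpotency. By (C1) it also vanishes at the nonzero positions of $N$. So $\operatorname{ad}e_k$ and $D$ have disjoint supports, and $\operatorname{tr}(\operatorname{ad}e_k\circ D^*)=0$.

**The extension.** On $\mathfrak s$ we have $H=te_0$. For $z=x+re_0$ with $x\in\mathfrak g$, separating the terms of (3) that involve $e_0$ gives
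$$
\operatorname{ric}_{\mathfrak s}(z,z)=\big\langle(\operatorname{Ric}_{\mathfrak g}+\tfrac12[D,D^*]-tD^s)x,x\big\rangle-r\operatorname{tr}(\operatorname{ad}x\circ D^*)-r^2\operatorname{tr}\big((D^s)^2\big).
$$
By (2), this equals $-t(1+\sum A_p)\langle z,z\rangle$.

In a pseudo-Iwasawa decomposition $\mathfrak n\rtimes\mathfrak a$ we would have $H\in\mathfrak n^\perp=\mathfrak a$, so $\operatorname{ad}H$ would be self-adjoint. But $\operatorname{ad}H|_{\mathfrak g}=tD$ is not. ∎

## 3. Proof of Theorem 2

Call $T$ *normal* if $[T,T^*]=0$. Metrics and adjoints are extended complex-linearly, without conjugation. As in the Riemannian work of Gordon and Wilson [9], we compare two transitive solvable algebras inside the full algebra of Killing fields.

We use two theorems of Borel on complex linear algebraic groups [2, 10.4 and 11.1]:

* A connected solvable group acting on a nonempty projective variety has a fixed point.
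* The maximal connected solvable subgroups of a connected group, called its Borel subgroups, are conjugate.

**Proposition 4.** *Let $S$ and $S'$ be locally isometric solvmanifolds, with vectors $H$ and $H'$ defined as above. Suppose $\operatorname{ad}H'$ is normal. Then there is $v\in\mathfrak s\otimes\mathbb C$ such that*
$$v\perp[\mathfrak s,\mathfrak s],\qquad \operatorname{ad}v\text{ is normal},\qquad\langle v,H\rangle=\langle H,H\rangle.$$

*Proof.* Let $v$ be any left-invariant complex vector field orthogonal to $[\mathfrak s,\mathfrak s]$, for example $H$. Put $E=\operatorname{ad}v$. For left-invariant $x$, the Koszul formula gives $\nabla_xv=-E^sx$ and $\nabla_vx=\frac12(E-E^*)x$. Hence
$$\operatorname{div}v=-\langle v,H\rangle,\qquad \nabla_v(\nabla v)=-\tfrac12[E,E^*].\tag{5}$$
The same holds on $S'$.

*A space of functions.* Identify a connected open set $U\subset S$ isometrically with an open set of $S'$. The Lie algebra $\mathfrak k$ of Killing fields on $U$ is finite-dimensional and contains the right-invariant fields of both groups.

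Let $V$ be the complex span of the functions $\operatorname{vol}(X_1,\dots,X_m)$, where $X_i\in\mathfrak k$ and $m=\dim U$. Killing fields preserve the volume form, so $V$ is a finite-dimensional $\mathfrak k$-module. For $F\in V$, put
$$v_F=-F^{-1}\operatorname{grad}F\quad\text{on }\{F\neq0\}.$$

A basis of right-invariant fields of $S$ gives the function $f(q)=\det\operatorname{Ad}(q^{-1})$ in $V$, and $v_f=H$. Likewise there is $f'\in V$ with $v_{f'}=H'$.

Suppose $F\ne0$ is a common eigenvector of the right-invariant fields of $S$. Its eigenvalue $\chi$ vanishes on $[\mathfrak s,\mathfrak s]$, so it defines a bi-invariant one-form, and $dF=F\chi$. Thus $F$ has no zeros, and $v_F$ is left-invariant and orthogonal to $[\mathfrak s,\mathfrak s]$. The same holds for $S'$.

*Invariant equations.* Let $G\subset GL(V)$ be the Zariski closure of the group generated by the operators $e^X$, $X\in\mathfrak k$. It is connected. For a constant $\kappa$, consider the equations
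$$\operatorname{div}v_F=\kappa,\qquad\nabla_{v_F}(\nabla v_F)=0,\qquad\langle v_F,v_{\tilde F}\rangle=\kappa,\tag{6}$$
each imposed wherever it is defined. We claim that each defines a $G$-invariant Zariski closed subset of $\mathbb P(V)$, or of $\mathbb P(V)^2$ in the last case.

Multiply by a high power of $F$, or of $F\tilde F$. The equation at a point $q$ becomes a homogeneous polynomial equation in the jets at $q$, which holds trivially if one of the functions vanishes at $q$. This proves closedness.

If $\Phi_r$ is the local flow of $X\in\mathfrak k$, then $e^{rX}F=F\circ\Phi_r$ near $q$ for small $r$. Since $\Phi_r$ is an isometry, applying $e^{rX}$ to a solution preserves the polynomial equation at $q$ for small $r$. By analyticity in $r$, it does so for all $r$. This proves the claim.

*Fixed points.* Since $S$ and $S'$ are solvable, the exponentials of their right-invariant fields lie in Borel subgroups $B$ and $B'$ of $G$. Write $B=\gamma B'\gamma^{-1}$ with $\gamma\in G$. Choose a $B$-fixed point $[\phi]$ in the closure of $B[f]$, and a $B'$-fixed point $[\phi']$ in the closure of $B'[f']$. Put
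$$v=v_{\gamma\phi'},\qquad v'=v_{\gamma^{-1}\phi}.$$

As $B$ fixes $[\gamma\phi']$, the field $v$ is left-invariant on $S$ and orthogonal to $[\mathfrak s,\mathfrak s]$. The analogous statement holds for $v'$ on $S'$. By (5), $f'$ satisfies the second equation in (6). Hence so does $\gamma\phi'$, and (5) shows that $\operatorname{ad}v$ is normal.

The pair $([\gamma\phi'],[\phi])$ lies in the closure of the $B$-orbit of $([\gamma\phi'],[f])$. So $\langle v,v_\phi\rangle$ equals the constant $\langle v,H\rangle$. Symmetrically, $\langle v_{\phi'},v'\rangle=\langle H',v'\rangle$. Using (5) and the claim once more, we get
$$
\langle v,H\rangle=\langle v_{\gamma\phi'},v_\phi\rangle=\langle v_{\phi'},v_{\gamma^{-1}\phi}\rangle=\langle H',v'\rangle=-\operatorname{div}v'=-\operatorname{div}v_f=\langle H,H\rangle .
$$
This completes the proof. ∎

*Proof of Theorem 2.* Rescaling preserves the pseudo-Iwasawa condition. So suppose our solvmanifold is locally isometric to a pseudo-Iwasawa $S'$. As in Section 2, $\operatorname{ad}H'$ is self-adjoint. Since $H=te_0$, Proposition 4 gives $v=te_0+u$ with $\operatorname{ad}v$ normal, where $u\in\mathfrak g\otimes\mathbb C$ is orthogonal to
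$$[\mathfrak s,\mathfrak s]=[\mathfrak g,\mathfrak g]+D\mathfrak g.$$

For $(i,j)\in\mathcal A$, condition $(*)$ puts first $e_j$ and then $e_i$ in $[\mathfrak s,\mathfrak s]$. So $u$ involves only indices not occurring in $\mathcal A$, and $Du=D^*u$. Also $D^*u=0$, because $u\perp D\mathfrak g$. Thus $[e_0,u]=0$.

The operator $\operatorname{ad}u$ is nilpotent. The operator $\operatorname{ad}e_0$ is diagonalizable, because the eigenvalues of each $2\times2$ block of $D$ differ by $t\neq0$. Since they commute, $t\operatorname{ad}e_0$ is the semisimple part of $\operatorname{ad}v$. It is therefore a polynomial in $\operatorname{ad}v$, and so it is normal.

Hence $[D,D^*]=0$. By (4), $D^s$ is then diagonal, which contradicts $\mathcal A\neq\emptyset$. ∎

## 4. Proof of Theorem 3

Conditions (C2) and (C3) say that **$\lambda$ is the orthogonal projection of $\mathbf 1$ onto $\{\alpha_I,\beta_p\}^\perp$.** This parallels the description of nilsolitons by Payne [14] and Nikolayevsky [13]. In particular, $\lambda$ depends only on which brackets and pairs occur. We abbreviate the pair $(i,j)$ to $ij$.

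If $\mathfrak g$ is abelian, put $d=2+n|\mathcal A|$. The unique solution of (C2) and (C3) has $dA_p=-n$, $d\lambda_i=2+n$ and $d\lambda_j=2-n$ for each $p=ij$. At all other indices $d\lambda_k=2$.

The nonabelian cases are in the following table, where $d$ is a scaling factor. The entries of $y$ and $A$ follow the order of the brackets and pairs. Each row satisfies (C2) and (C3), by substitution. The symbol $\sim$ is explained in Step 2, and the last column counts equivalence classes of solutions.

| Brackets | $\mathcal A$ | $d$ | $d\lambda$ | $dy$ | $-dA$ | Classes |
|---|---|---|---|---|---|---|
| 12→3 | 12 | 7 | 6, −2, 4 | 1 | 4 | 2 |
| 12→4 | 12 | 17 | 15, −7, 6, 8 | 2 | 11 | 4 |
| | 13 | 3 | 2, 0, −1, 2 | 1 | 2 | 4 |
| | 34 | 3 | 0, 0, 3, 0 | 1 | 2 | 3 |
| | 12, 34 | 9 | 3, −3, 6, 0 | 2 | 3, 4 | 2 |
| 12→3, 13→4 | 12 | 51 | 28, −21, 7, 35 | 6, 17 | 33 | 2 |
| | 24 | 3 | −1, 2, 1, 0 | 1, 1 | 2 | 0 |
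| 12→5 | 12 | 10 | 9, −5, 3, 3, 4 | 1 | 7 | 6 |
| | 13 | 21 | 14, −1, −9, 6, 13 | 7 | 15 | 8 |
| | 34 | 10 | 2, 2, 10, −4, 4 | 1 | 7 | 6 |
| | 35 | 21 | −1, −1, 21, 6, −2 | 7 | 15 | 6 |
| | 12, 34 | 17 | 9, −5, 10, −4, 4 | 1 | 7, 7 | 4 |
| | 12, 35 | 65 | 21, −25, 42, 12, −4 | 14 | 23, 30 | 4 |
| | 13, 24 | 12 | 3, 3, −3, −3, 6 | 4 | 5, 5 | 3 |
| | 14, 35 | 12 | 3, −2, 7, −3, 1 | 4 | 5, 5 | 4 |
| 12→5, 34→5 | 12 | 13 | 12, −6, 3, 3, 6 | 1, 1 | 9 | 2 |
| | 12, 34 | 22 | 12, −6, 12, −6, 6 | 1, 1 | 9, 9 | 3+3 |
| | 14∼32 | 22 | 12, −6, 12, −6, 6 | 1, 1 | 9, 9 | 3 |
| 12→4, 13→5 | 12 | 53 | 36, −22, −3, 14, 33 | −1, 18 | 38 | 4 |
| | 25 | 28 | −6, 21, 1, 15, −5 | 7, 7 | 20 | 4 |
| | 13, 25 | 57 | 9, 18, −18, 27, −9 | 17, 6 | 22, 25 | 2 |
| | 25, 34 | 12 | −4, 4, 4, 0, 0 | 3, 3 | 5, 5 | 3+3 |
| | 23∼45 | 22 | 2, 12, −6, 14, −4 | 1, 1 | 9, 9 | 4 |
| 12→4, 14→5 | 12 | 30 | 17, −15, 9, 2, 19 | 3, 10 | 21 | 4 |
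| | 13 | 21 | 7, −1, −9, 6, 13 | 7, 7 | 15 | 4 |
| | 23 | 30 | −4, 20, −12, 16, 12 | 10, 3 | 21 | 4 |
| | 25 | 21 | −8, 14, 6, 6, −2 | 7, 7 | 15 | 0 |
| | 35 | 30 | −4, 6, 30, 2, −2 | 3, 10 | 21 | 4 |
| | 12, 35 | 51 | 10, −15, 30, −5, 5 | 3, 17 | 21, 21 | 2 |
| | 13, 25 | 12 | −1, 3, −3, 2, 1 | 4, 4 | 5, 5 | 0 |
| 12→4, 13→5, 24→5 | 13 | 17 | 12, −3, −6, 9, 6 | 6, −1, 2 | 12 | 2 |
| | 21∼34 | 115 | −45, 36, 72, −9, 27 | 24, 125/44, 95/44 | 1767/44, 2325/44 | 2 |
| 12→3, 13→4, 23→5 | 15 | 84 | 35, −25, 10, 45, −15 | 28, 21, 21 | 60 | 0 |
| | 15, 24 | 12 | 0, 0, 0, 0, 0 | 4, 3, 3 | 5, 5 | 0 |
| | 12∼45 | 62 | 30, −20, 10, 40, −10 | 4, 3, 3 | 25, 25 | 2 |
| 12→3, 13→4, 14→5 | 12 | 159 | 55, −66, −11, 44, 99 | −3, 53, 54 | 114 | 2 |
| | 25 | 20 | −6, 15, 9, 3, −3 | 5, 2, 5 | 14 | 2 |
| | 24∼35 | 66 | −16, 36, 20, 4, −12 | 3, 22, 3 | 27, 27 | 0 |

**Step 1: the brackets.** The last nonzero term of the lower central series is spanned by basis vectors, so we may take $e_n$ central. Then $\mathfrak g/\mathbb Re_n$ is nice. The brackets $ij\to n$ use disjoint pairs that commute in this quotient, and together they form a 2-cocycle.

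On abelian quotients, and on the three-dimensional algebra 12→3, every 2-form is a cocycle. On the four-dimensional algebra 12→4, the cocycle condition excludes just the pair 34. On 12→3, 13→4, it excludes just 24 and 34.

Induction on $n$ now gives the ten algebras in the table, with arbitrary nonzero constants, and one more: 12→3, 13→4, 14→5, 23→5. For this last algebra, $\lambda$ is a nonzero multiple of $(1,2,3,4,5)$. Since $\beta_p$ is nonzero with nonnegative entries, $\lambda\cdot\beta_p\ne0$. So this algebra gives no solution.

**Step 2: the pairs.** By (C2), $\Lambda$ is a derivation. Hence $D$ is a derivation exactly when $N$ is. Condition (C1) and the Leibniz rule leave the following possible pairs.

| Brackets | Unconstrained pairs | Tied pairs |
|---|---|---|
| $12\to n$ | $12,\ 21,\ 1k,\ 2k,\ kl,\ kn$ for $2<k,l<n$ | |
| 12→3, 13→4 | 12, 24 | |
| 12→5, 34→5 | 12, 21, 34, 43 | 14∼32, 13∼42, 23∼41, 24∼31 |
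| 12→4, 13→5 | 12, 13, 25, 34 | 23∼45, 32∼54 |
| 12→4, 14→5 | 12, 13, 23, 25, 35 | |
| 12→4, 13→5, 24→5 | 13 | 21∼34 |
| 12→3, 13→4, 23→5 | 15, 24 | 12∼45, 21∼54 |
| 12→3, 13→4, 14→5 | 12, 25 | 24∼35 |

A tie $p\sim q$ means that the Leibniz rule imposes one equation $a_pc_I=\pm a_qc_J$, so $p$ and $q$ occur together. Choosing disjoint pairs, up to relabelling, gives the rows of the first table. Writing $c_{ij}$ for the constant in $[e_i,e_j]$, its five tie equations are, in order,
$$
\begin{gathered}
a_{14}c_{34}=a_{32}c_{12},\qquad a_{23}c_{13}=a_{45}c_{12},\qquad a_{21}c_{13}=-a_{34}c_{24},\\
a_{12}c_{23}=a_{45}c_{13},\qquad a_{24}c_{14}=a_{35}c_{12}.
\end{gathered}
$$

**Step 3: uniqueness of $y$ and $A$.** In rows without a tie, the vectors $\alpha_I,\beta_p$ are linearly independent, so $y$ and $A$ are unique.

In a tied row, the only relation is $\beta_p+\alpha_I=\beta_q+\alpha_J$. Any other solution of (C3) thus adds a number $r$ to $A_p$ and $y_I$, and subtracts it from $A_q$ and $y_J$. Squaring the tie equation and using (1) gives
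$$A_py_I=A_qy_J,$$
since the sign factors on the two sides agree. The tabulated values satisfy this equation. The shifted values satisfy it only if
$$r(A_p+y_I+A_q+y_J)=0.$$
The sum in parentheses is negative in all five rows, so $r=0$.

The row with $\lambda=0$ is excluded because $t\ne0$. In every other row $t=\lambda\cdot\lambda>0$, and (1) becomes
$$c_I^2=2t|y_I|,\qquad a_p^2=2t|A_p|,\tag{7}$$
$$\epsilon_i\epsilon_j\epsilon_k=\operatorname{sign}y_I\ \text{ for }I=(ij\to k),\qquad\epsilon_i\epsilon_j=-1\ \text{ for }ij\in\mathcal A.\tag{8}$$

**Step 4: signs.** View the index set of each bracket and each pair as a vector in $\mathbb F_2^n$. These vectors form the matrix of the system (8). The same matrix describes how sign changes of the basis act on the constants $c_I,a_p$. There are three cases.

* In the five remaining rows marked 0, some pair $\{i,j\}$ is the sum of two brackets with $y_I>0$. This forces $\epsilon_i\epsilon_j=1$, contradicting (8).
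* In the other four tied rows and the two rows marked 3+3, there is exactly one relation. It involves two pairs and two brackets with $y_I>0$, so (8) is solvable. The sign of the product of the four constants is the only invariant under sign changes. In a tied row the tie equation fixes it. In the rows marked 3+3, both values occur.
* In all other rows, and in the abelian case, the vectors are independent. So (8) is solvable, and all choices of signs in (7) are equivalent.

Finally, a permutation preserving the brackets and $\mathcal A$ preserves $\lambda,y,A$, by uniqueness. In the rows marked 3+3, the only nontrivial such permutations are $(13)(24)$ and $(23)(45)$ respectively. Both preserve the sign invariant.

An equivalence class is therefore specified, without repetition, by:

1. an abelian case, or a row not marked 0;
2. the sign invariant, if the row is marked 3+3;
3. a solution $\epsilon$ of (8), modulo the permutations just described.

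For $3\le n\le5$ there are five abelian cases and 32 surviving rows, two of which count twice. Evaluating (7) and (8) gives the 39 rows of [7, Tables 1 and 2], with their lists of signatures. In each of them, an index $k$ with $\lambda_k=0$ either does not occur in $\mathcal A$ or is the target of a bracket. So $(*)$ holds. For $n=2$, the abelian formula gives $\lambda=(1,0)$. ∎

## References

1. A. L. Besse, *Einstein Manifolds*, Springer, 1987.
2. A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.
3. D. Conti, F. A. Rossi, Einstein nilpotent Lie groups, *J. Pure Appl. Algebra* 223 (2019), 976–997.
4. D. Conti, F. A. Rossi, Indefinite Einstein metrics on nice Lie groups, *Forum Math.* 32 (2020), 1599–1619.
5. D. Conti, F. A. Rossi, Indefinite nilsolitons and Einstein solvmanifolds, *J. Geom. Anal.* 32 (2022), article 88.
6. D. Conti, F. A. Rossi, R. Segnan Dalmasso, Pseudo-Kähler and pseudo-Sasaki structures on Einstein solvmanifolds, arXiv:2206.13825.
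7. D. Conti, F. A. Rossi, R. Segnan Dalmasso, A construction of Einstein solvmanifolds not based on nilsolitons, *Transform. Groups* (2024), doi:10.1007/s00031-024-09864-1; arXiv:2312.03125.
8. D. Conti, F. A. Rossi, R. Segnan Dalmasso, Einstein metrics and Killing spinors on pseudo-Riemannian solvmanifolds, arXiv:2507.23714.
9. C. S. Gordon, E. N. Wilson, Isometry groups of Riemannian solvmanifolds, *Trans. Amer. Math. Soc.* 307 (1988).
10. J. Heber, Noncompact homogeneous Einstein spaces, *Invent. Math.* 133 (1998).
11. J. Lauret, Einstein solvmanifolds are standard, *Ann. of Math.* 172 (2010).
12. J. Lauret, C. Will, Einstein solvmanifolds: existence and non-existence questions, *Math. Ann.* 350 (2011).
13. Y. Nikolayevsky, Einstein solvmanifolds and the pre-Einstein derivation, *Trans. Amer. Math. Soc.* 363 (2011).
14. T. L. Payne, The existence of soliton metrics for nilpotent Lie groups, *Geom. Dedicata* 145 (2010).
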